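# QUANTUM THERMODYNAMICS OF N ANYONS: THE OPTIMAL EFFICIENCY OF THE ANYONIC OTTO ENGINE

Claude

*Autonomous unpublished manuscript*

**Abstract**

A change of quantum statistics can replace the piston stroke of a heat engine. For Calogero–Sutherland anyons on a ring, the efficiency of such an Otto engine has been computed for two particles. In this paper we treat any number $N$ of anyons at arbitrary bath temperatures. With statistics parameters $\alpha_h$ and $\alpha_l$ on the hot and cold strokes, we determine when the cycle delivers work and prove that its efficiency is always below $1-\alpha_l/\alpha_h$. For $\alpha_h<1$ the optimal efficiency is exactly $1-[1+(N-1)\alpha_l]/[1+(N-1)\alpha_h]$. This is proved for every $N$ if the cold stroke is bosonic, and for all large $N$ otherwise. The law changes at the Fermi point: the optimal efficiency of the Bose–Fermi cycle falls short of unity by $\sqrt{2\zeta(3)}/(\zeta(2)\sqrt N)$ to leading order. The main tool is a correlation inequality for the Gibbs state of the anyons.

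## 1 Introduction

The efficiency of a classical ideal-gas Otto engine is fixed by its compression ratio. The same holds for a quantum engine whose energy levels are all rescaled by one factor, as happens for Calogero–Sutherland particles in a harmonic trap of variable frequency [1]. When the control parameter is the statistics of the particles, the levels move at different rates and cross one another. Even the sign of the work is then not evident.

Koch *et al.* [2] have built an engine driven by a change between Bose and Fermi statistics. Mani, Ramadas and Sreedhar [3] proposed an anyonic Otto engine and expressed its efficiency through theta functions, for one particle on a flux-threaded ring and for two Calogero–Sutherland anyons. Their formulae leave open when the cycle is an engine, how efficient it can be, and what happens for more particles. Related studies concern two trapped anyons [4, 5], anyons defined by a symmetry-selecting Hamiltonian [6], the anyon Hubbard model [7], and the BCS–BEC crossover [8].

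Two earlier results are closest to ours. Chen *et al.* [9] found, within low-temperature Luttinger liquid theory, that an interaction-driven cycle has efficiency $1-v_l/v_h$, where $v_{l,h}$ are the sound velocities. For Calogero–Sutherland anyons this is $1-\alpha_l/\alpha_h$. Sonkar and Johal [10] bounded the Otto efficiency by ratios of energy gaps. They assume that levels do not cross and that one Gibbs distribution majorises the other, so their bound does not apply here.

In this paper we prove that the Luttinger value is a strict upper bound for the anyonic engine at every temperature and every particle number. We then find how closely $N$ anyons can approach it. The distance is of order $1/N$ below the Fermi point, but of order $1/\sqrt N$ for the Bose–Fermi cycle.

In section **2** we fix the thermodynamic conventions. In section **3** we describe $N$ anyons on a ring and state the correlation inequality. In section **4** we obtain the operating range of the engine and its optimal efficiency below the Fermi point. Section **5** treats Bose–Fermi transmutation, and section **6** contains closing remarks. The longer calculations are in the Appendices.

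## 2 Quantum Thermodynamics

Let a system have levels $E_n(\alpha)$, and set $k_B=1$. The ideal Otto cycle has four strokes.

- $A\to B$: the system thermalises at temperature $T_h$, with $\alpha=\alpha_h$.
- $B\to C$: it is isolated and $\alpha$ is changed to $\alpha_l$.
- $C\to D$: it thermalises at $T_l$, where $0<T_l<T_h$.
- $D\to A$: it is isolated and $\alpha$ is returned to $\alpha_h$.

On the isolated strokes each label $n$ keeps its population. As in [3], this is the definition of the ideal cycle, also when levels cross.

Let $P^h_n$ and $P^l_n$ be the Gibbs probabilities at $B$ and $D$. Then

$$Q_{in}=\sum_n E_n(\alpha_h)(P^h_n-P^l_n),\qquad Q_{out}=\sum_n E_n(\alpha_l)(P^h_n-P^l_n),\qquad W=Q_{in}-Q_{out}.\tag{1}$$

For distinct Gibbs states,

$$\frac{Q_{out}}{T_l}-\frac{Q_{in}}{T_h}=\sum_n(P^h_n-P^l_n)\ln\frac{P^h_n}{P^l_n}>0.\tag{2}$$

We call the cycle an engine if $W>0$. In that case (2) gives $Q_{in}>0$, and the efficiency $\eta=W/Q_{in}$ obeys the strict Carnot bound $\eta<1-T_l/T_h$. The *optimal efficiency* $\eta_N^*$ is the supremum of $\eta$ over all temperatures at which the cycle is an engine, with $N$, $\alpha_h$ and $\alpha_l$ fixed.

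## 3 N Anyons On A One-Dimensional Ring

### 3.1 The spectrum

Consider $N\ge2$ particles on a ring of circumference $L$, with Hamiltonian

$$\hat H=-\frac{\hbar^2}{2m}\sum_j\frac{\partial^2}{\partial x_j^2}+\frac{\pi^2\hbar^2\alpha(\alpha-1)}{mL^2}\sum_{j<k}\frac1{\sin^2(\pi(x_j-x_k)/L)}.$$

The wavefunctions behave as $|x_j-x_k|^\alpha$ at coincidence, with $\alpha\ge0$. Bosons have $\alpha=0$ and fermions have $\alpha=1$.

We measure energies and temperatures in units of $2\pi^2\hbar^2/mL^2$. Sutherland's spectrum [11] has one state for each set of integers $n_1\le\dots\le n_N$, with

$$E_n=\sum_j(n_j+\alpha\rho_j)^2=K+\alpha V+\frac{\alpha^2N(N^2-1)}{12},\qquad \rho_j=j-\frac{N+1}2,$$

$$K=\sum_jn_j^2,\qquad V=2\sum_j\rho_jn_j=\sum_{i<j}|n_i-n_j|.\tag{3}$$

The constant is the ground-state Pauli energy, and it cancels in (1). We therefore work with the excitation energy $H=K+\alpha V$.

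Every excited state has either $V=0$ and $K\ge N$, or $V\ge N-1$ and $K\ge1$. Hence

$$H\ge\min(N,\Omega_\alpha)\quad\text{for }n\neq0,\qquad \Omega_\alpha=1+(N-1)\alpha.\tag{4}$$

The energy $N$ belongs to the two *boosts* $n=\pm(1,\dots,1)$. The energy $\Omega_\alpha$ belongs to the two states with $K=1$, which have $V=N-1$.

Let $z=N^{-1}\sum_jn_j$, and let $g_i=n_{i+1}-n_i\ge0$ for $1\le i\le N-1$. Put $\mu_i=i(N-i)$ and $G_{ij}=\min(i,j)(N-\max(i,j))/N$. Then

$$V=\sum_i\mu_ig_i,\qquad K=Nz^2+R,\qquad R=\sum_j(n_j-z)^2=\sum_{i,j}G_{ij}g_ig_j.$$

At fixed $g$, the variable $z$ runs over $\mathbb Z+c_g$, where $c_g=\sum_i(1-i/N)g_i$. With $a=1/T$ and $b=\alpha/T$, the partition function is

$$Z=\sum_ne^{-aK-bV}=\sum_g\Theta(c_g,T/N)\,e^{-aR-bV},\qquad\Theta(c,\tau)=\sum_{k\in\mathbb Z}e^{-(k+c)^2/\tau}.\tag{5}$$

The thermal averages are $\bar K=-\partial_a\ln Z$ and $\bar V=-\partial_b\ln Z$.

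### 3.2 A correlation inequality

For every $N\ge2$, $a>0$ and $b\ge0$,

$$\mathrm{Cov}(K,V)>0,\qquad \mathrm{Var}\,K\ge\frac{2\bar K^2}{N}.\tag{6}$$

The proof is in Appendix A. Since $\partial_b\bar K=\partial_a\bar V=-\mathrm{Cov}(K,V)$, *both $\bar K$ and $\bar V$ are strictly decreasing in each of $a$ and $b$.* In particular, both increase with $T$ at fixed $\alpha$.

The second inequality says that $\partial_a(1/\bar K)\ge2/N$, and we integrate it from $a=0$. We also apply the Cauchy–Schwarz inequality to (3), using $\sum\rho_j=0$. The results are

$$\bar K\le\frac{NT}2,\qquad V^2\le\frac{N^3R}3\le\frac{N^3K}3,\qquad \bar V\le N^2\sqrt{T/6}.\tag{7}$$

### 3.3 Thermal averages

Throughout, $c$ and $C$ are positive constants independent of $N$ and the temperatures. They may depend on the statistics parameters and on auxiliary constants such as $A$ and $\delta$.

Fix $\alpha>0$ and put $s=T/(\alpha N)$. Appendix B establishes the following estimates:

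$$\bar V\le4\zeta(2)Ns^2\ \text{ for all }T,\qquad Z\le C\ \text{ for }T\le AN;\tag{8}$$

$$\bar V\sim2\zeta(2)Ns^2,\qquad\bar K\sim\frac T2+4\zeta(3)s^3\qquad\text{as }s\to\infty,\ s/N\to0;\tag{9}$$

$$\bar K\ge c\min(s^3,N^2s)\qquad\text{for $s$ and $N$ large};\tag{10}$$

$$\mathrm{Var}(K\mid g)\ge cT^2\qquad\text{for }T\ge\delta N.\tag{11}$$

Here $\sim$ means that the ratio tends to one. The constant in (11) does not depend on $\alpha$.

## 4 The Quantum Otto Engine

Write $\Delta K=\bar K_h-\bar K_l$ and $\Delta V=\bar V_h-\bar V_l$. Equation (1) gives

$$W=(\alpha_h-\alpha_l)\Delta V,\qquad \eta=\frac{\alpha_h-\alpha_l}{\alpha_h+r},\qquad r=\frac{\Delta K}{\Delta V}.\tag{12}$$

Together with (5), this is the exact efficiency for every $N$. The case $N=2$ is the fixed-volume engine of [3].

### 4.1 Operating range and a bound at all temperatures

**Theorem 1.** *Let $N\ge2$ and $\alpha_h,\alpha_l\ge0$.*

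*(a) If $\alpha_h\le\alpha_l$, the cycle is never an engine. If $\alpha_h>\alpha_l$, the work increases strictly with $T_h$ and decreases strictly with $T_l$. It is positive exactly when $T_l<T_*$, for a threshold satisfying $T_h\alpha_l/\alpha_h<T_*<T_h$.*

*(b) Every engine satisfies*

$$\eta<1-\frac{\alpha_l}{\alpha_h}.\tag{13}$$

*(c) Fix $\alpha_h>\alpha_l$ and $\delta>0$. There are $t_h>t_l>0$ such that the temperatures $T_{h,l}=t_{h,l}N^2$ give $\eta>1-\alpha_l/\alpha_h-\delta$ and $W\ge cN^3$ for all large $N$.*

At fixed density our energy unit is proportional to $N^{-2}$. Part (c) therefore says that the bound is approached at fixed physical temperatures, with work proportional to $N$.

*Proof.* (a) We always have $a_h<a_l$. If also $b_h\le b_l$, then $\Delta V>0$ by (6). This covers $\alpha_h\le\alpha_l$, where (12) gives $W\le0$.

For $\alpha_h>\alpha_l$, the monotonicity of $W$ follows from that of $\bar V$. We have $\Delta V<0$ at $T_l=T_h$. We have $\Delta V>0$ at $T_l=T_h\alpha_l/\alpha_h$, or as $T_l\to0$ if $\alpha_l=0$. Continuity gives the threshold.

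(b) An engine has $\Delta V>0$, so by (12) it suffices to show that $\Delta K>0$. For $b_h\le b_l$ this follows from (6). For $b_h>b_l$ it follows from (2), which reads

$$(a_l-a_h)\Delta K>(b_h-b_l)\Delta V.$$

(c) Take $s=\sigma N$ on the hot stroke, with $\sigma$ small. By (9), $\bar V_h\ge\sigma^2N^3$ and $\bar K_h\le6\sigma^3N^3$ for large $N$. By (7), a small enough $t_l$ makes $\bar V_l\le\bar V_h/2$. Then $r\le12\sigma$ and $W\ge(\alpha_h-\alpha_l)\sigma^2N^3/2$. ∎

### 4.2 Optimal efficiency as a function of the statistics parameters

**Theorem 2.** *Let $\alpha_h>\alpha_l$. Suppose that $\alpha_l=0$ and $N\ge2$, or that $\alpha_l>0$ and $N$ exceeds some $N_0(\alpha_l,\alpha_h)$. Then every engine satisfies*

$$\eta<1-\frac{1+(N-1)\alpha_l}{1+(N-1)\alpha_h}.\tag{14}$$

*If $\alpha_h<1$, the right-hand side equals $\eta_N^*$.*

For example, the two-particle Bose–Fermi engine of [3] has $\eta<1/2$ at all temperatures.

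*Proof.* Write $\Omega_{h,l}$ for $\Omega_{\alpha_{h,l}}$, and define

$$D=K-\frac V{N-1},\qquad\text{so that}\qquad H=D+\frac{\Omega_\alpha V}{N-1}.$$

We have $D\ge0$, because $|n_i-n_j|\le n_i^2+n_j^2$. By (12), the bound (14) is equivalent to $\langle D\rangle_h>\langle D\rangle_l$.

Let $T_m=T_h\Omega_l/\Omega_h$. If $T_l\ge T_m$, the Carnot bound already implies (14). Assume therefore that $T_l<T_m$.

Consider the weights

$$\exp\Big(-aD-\frac{\Omega_hV}{(N-1)T_h}\Big),\qquad \frac1{T_h}\le a\le\frac1{T_m}.$$

These are Gibbs states with $T=1/a$ and $\alpha\in[\alpha_l,\alpha_h]$. They join $(T_h,\alpha_h)$ to $(T_m,\alpha_l)$. Consequently $\langle D\rangle_h-\langle D\rangle_l=I+J$, where

$$I=\int_{1/T_h}^{1/T_m}\mathrm{Var}\,D\,da>0,\qquad J=\langle D\rangle_{T_m,\alpha_l}-\langle D\rangle_{T_l,\alpha_l}.$$

For the ideal Bose gas, $\langle D\rangle$ is nondecreasing in $T$ (Appendix C.1). Thus $J\ge0$ when $\alpha_l=0$, and that case is finished.

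Now let $\alpha_l>0$. The ratio $T_m/T_h$ lies between $\alpha_l/\alpha_h$ and $(1+\alpha_l)/(1+\alpha_h)$. Hence all temperatures on the path are comparable to $T_h$, and the interval of integration has length at least $c/T_h$. Since $\bar K$ increases with $T$, we also have

$$J\ge-\frac{\bar V(T_m,\alpha_l)}{N-1}.\tag{15}$$

There are three ranges of temperature.

(i) *$T_h\le\delta N$.* At $\alpha=\alpha_l$ and $T\le\delta N$, the inequality $He^{-H/T}\le Te^{-H/2T}$ and (8) give $\langle H\rangle\le TZ(2T)\le CT$, with $C$ independent of $\delta\le1$. For small $\delta$ this is below $\min(1,\alpha_l)N$, and hence below the gap (4). Since $D\ge0$ and $D$ vanishes in the ground state,

$$T^2\partial_T\langle D\rangle=\big\langle D\,(H-\langle H\rangle)\big\rangle\ge0.$$

Hence $J\ge0$.

(ii) *$\delta N\le T_h\le\delta'N^2$.* As $V$ depends only on $g$, (11) gives $\mathrm{Var}\,D\ge cT_h^2$ on the path. Thus $I\ge cT_h$. By (8) and (15), $J\ge-CT_h^2/N^2\ge-C\delta'T_h$. For small $\delta'$ we obtain $I+J>0$.

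(iii) *$T_h\ge\delta'N^2$.* On the path, monotonicity and (10) give $\bar K\ge\bar K(T_m,\alpha_h)\ge cNT_h$. By (6) and (7), for large $N$,

$$\mathrm{Var}\,D\ge\frac12\mathrm{Var}\,K-\frac{\langle V^2\rangle}{(N-1)^2}\ge\frac{\bar K^2}N-2N\bar K\ge cNT_h^2.$$

Thus $I\ge cNT_h$, whereas (7) and (15) give $J\ge-CN\sqrt{T_h}$. Again $I+J>0$ for large $N$. This proves (14).

Finally, let $\alpha_h<1$, so that $\Omega_h<N$. The lowest excited states on the hot stroke are then those with $K=1$ and $V=N-1$. Sending $T_l\to0$ and then $T_h\to0$ gives $r\to1/(N-1)$, which saturates (14). ∎

## 5 Bose–Fermi Transmutation

At $\alpha_h=1$ the boosts become degenerate with the states that saturate (14), and for $\alpha_h>1$ they lie lower. A boost absorbs heat but does no work, since it has $V=0$. This changes the power of $N$ in the optimal efficiency.

**Theorem 3.** *Let $\alpha_l=0$ and fix $\alpha_h=\alpha\ge1$. As $N\to\infty$,*

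$$1-\eta_N^*\sim\frac{\sqrt{2\zeta(3)}}{\zeta(2)}\,\frac1{\sqrt{\alpha N}}.\tag{16}$$

*This asymptotic value is reached with $T_l\to0$ and $T_h\sim(\alpha N)^{3/2}/\sqrt{8\zeta(3)}$, where $W\sim\zeta(2)(\alpha N)^2/4\zeta(3)$.*

The prefactor in (16) is approximately $0.943$.

*Proof.* We first minimise $\bar K_h/\bar V_h$ over $T_h$ and denote the infimum by $\varrho_N$. Any sequence of hot temperatures, with $N\to\infty$, has a subsequence of one of three types.

(i) *$T_h\le AN$.* The boosts give $\sum_nKe^{-H/T_h}\ge2Ne^{-N/T_h}$. By (4), every excited state has $H\ge N$. Using (8), we find

$$\sum_nVe^{-H/T_h}\le e^{-N/T_h}\sum_nVe^{-(H-N)/AN}\le CNe^{-N/T_h}.$$

Thus $\bar K_h/\bar V_h\ge c$.

(ii) *$s\ge\delta N$.* Monotonicity and (9) give $\bar V_h\ge cN^3$. By (7), $\bar K_h/\bar V_h\ge3\bar V_h/N^3\ge c$.

(iii) *$s\to\infty$ and $s/N\to0$.* By (9),

$$\frac{\bar K_h}{\bar V_h}\sim\frac1{2\zeta(2)}\Big(\frac\alpha{2s}+\frac{4\zeta(3)s}N\Big).$$

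The right-hand side is smallest at $s^2=\alpha N/8\zeta(3)$.

Together these cases show that

$$\varrho_N\sim\frac{\sqrt{2\zeta(3)\alpha}}{\zeta(2)\sqrt N},\qquad\text{and that}\qquad\sqrt N\,\frac{\bar K_h}{\bar V_h}\to\infty\ \text{ if }\ \frac s{\sqrt N}\to\infty.\tag{17}$$

Letting $T_l\to0$ shows that $\inf r\le\varrho_N$. It remains to show that a warmer cold bath cannot do better. We use two estimates for the ideal Bose gas from Appendix C.2:

$$\bar K_l\le CT_l^{3/2}\ \text{ for all }T_l,\qquad \frac{\bar K_l}{\bar V_l}\le\frac C{\sqrt N\ln N}\ \text{ for }T_l\le AN.\tag{18}$$

Suppose that engines with $r<\varrho_N$ exist along a sequence $N\to\infty$. Since $\bar K_h\ge\varrho_N\bar V_h$, they must have $\bar K_l>\varrho_N\bar V_l$. By (17) and (18), this forces $T_l/N\to\infty$.

The Carnot bound gives $T_l/T_h<r/(\alpha+r)\le C/\sqrt N$. Thus $T_l\le Cs\sqrt N$, and so $s/\sqrt N\to\infty$. Equations (7), (18) and (10) now give

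$$\frac{\bar K_l}{\bar K_h}\le C\,\frac{\min(s^{3/2}N^{3/4},\,N^{3/2}s)}{\min(s^3,\,N^2s)}\longrightarrow0.$$

It follows that $r\ge(\bar K_h-\bar K_l)/\bar V_h\sim\bar K_h/\bar V_h$. By (17), $\sqrt N\,r\to\infty$, which contradicts $r<\varrho_N$.

For all large $N$, therefore, $\eta_N^*=\alpha/(\alpha+\varrho_N)$, and (16) follows. The stated temperature and work follow from the minimising $s$ and from (9). ∎

## 6 Conclusions

We have determined the operating range of the anyonic Otto engine for every particle number. The low-temperature Luttinger efficiency bounds its efficiency at all temperatures and can be approached with extensive work.

For a bosonic cold stroke, the optimal efficiency falls short of unity by exactly $1/[1+(N-1)\alpha_h]$ when $\alpha_h<1$, but by about $0.943/\sqrt N$ for fermions. At large $N$, any fixed $0<\alpha_h<1$ therefore allows a higher efficiency than complete fermionisation. That advantage is obtained in a limit of vanishing work.

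Two questions remain open for $\alpha_l>0$. We have not proved (14) for small $N$, and we have not determined the analogue of (16). It would also be interesting to extend the bounds to strokes of finite duration.

## Appendix A: The Correlation Inequality

The proof combines two known ideas. The first is the Feller coupling of permutation cycles [12], which we use to remove the ordering of the $n_j$. The second is Ginibre's duplication of variables [13]. It was applied to lattice Gaussians by Regev and Stephens-Davidowitz [14], whose inequality was extended to annealed Gaussian interactions in [15]. The point here is that the first idea puts the anyonic Gibbs state into a form to which the second applies.

For $x\in\mathbb Z^N$, let

$$w(x)=\prod_{i=1}^{N-1}\big(1+i\,\delta_{x_i,x_{i+1}}\big).$$

We claim that the distinct rearrangements of any multiset of $N$ integers have total weight $N!$. More precisely, those ending in a value of multiplicity $m$ have total weight $(N-1)!\,m$.

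This is clear for $N=1$. For $N>1$, remove the last entry. By induction, the arrangements of the remaining entries have total weight $(N-1)!$, of which $(N-2)!\,(m-1)$ comes from those ending in the removed value. Restoring the last factor of $w$ gives

$$(N-1)!+(N-1)(N-2)!\,(m-1)=(N-1)!\,m.$$

Summing over the last value proves the claim.

Since $K$ and $V$ are symmetric functions, their joint Gibbs distribution can therefore be computed on all of $\mathbb Z^N$, with probability

$$\mathsf P(x)\propto w(x)\exp\Big(-a|x|^2-b\sum_{i<j}|x_i-x_j|\Big).$$

Take independent samples $x,y$ and put $u=x+y$, $v=x-y$. For a pair $e=(i,j)$, write $x_e=x_i-x_j$, and similarly for the other vectors. The joint probability of $(u,v)$ is a constant times a product of factors of four kinds:

$$\mathbf 1[u\equiv v\bmod2]=\sum_{\xi\in\{0,1\}^N}\mathbf 1[u\equiv\xi]\,\mathbf 1[v\equiv\xi],$$

$$e^{-a(|x|^2+|y|^2)}=e^{-a|u|^2/2}\,e^{-a|v|^2/2},$$

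$$e^{-b(|x_e|+|y_e|)}=e^{-b\max(|u_e|,|v_e|)}=\sum_{k\ge0}(1-e^{-b})e^{-bk}\,\mathbf 1[|u_e|\le k]\,\mathbf 1[|v_e|\le k],$$

$$(1+i\delta_{x_e,0})(1+i\delta_{y_e,0})=1+i\sum_{k\ge0}\mathbf 1[|u_e|=k]\,\mathbf 1[|v_e|=k]+(i+i^2)\,\delta_{u_e,0}\,\delta_{v_e,0}.$$

The third kind is absent when $b=0$.

Each factor is a sum of terms $\phi(u)\phi(v)$ with $\phi\ge0$. Hence the joint probability has the form $\sum_\omega\phi_\omega(u)\phi_\omega(v)$ with $\phi_\omega\ge0$.

For a polynomially bounded real function $f$, set $S_\omega(f)=\sum_u\phi_\omega(u)f(u)$. Then $\sum_\omega S_\omega(1)^2=1$, and the Cauchy–Schwarz inequality gives

$$\langle f(u)f(v)\rangle=\sum_\omega S_\omega(f)^2\ge\Big(\sum_\omega S_\omega(f)S_\omega(1)\Big)^2=\langle f(u)\rangle^2.\tag{19}$$

All sums converge absolutely because of the Gaussian factors.

Let $\chi_k(t)=\mathrm{sgn}(t)\,\mathbf 1[|t|\ge k]$. We have

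$$K(x)-K(y)=\sum_iu_iv_i,\qquad |x_e|-|y_e|=\mathrm{sgn}(u_ev_e)\min(|u_e|,|v_e|)=\sum_{k\ge1}\chi_k(u_e)\chi_k(v_e).$$

Applying (19) term by term,

$$2\,\mathrm{Cov}(K,V)=\big\langle(K(x)-K(y))(V(x)-V(y))\big\rangle\ge\sum_{i,e,k}\langle u_i\chi_k(u_e)\rangle^2.$$

The right-hand side is positive, because $\langle(u_1-u_2)\chi_1(u_1-u_2)\rangle=\langle|u_1-u_2|\rangle>0$.

Since $\mathsf P$ is even, $\langle|u|^2\rangle=2\bar K$. In the same way, therefore,

$$2\,\mathrm{Var}\,K=\sum_{i,j}\langle u_iu_j\,v_iv_j\rangle\ge\sum_i\langle u_i^2\rangle^2\ge\frac{4\bar K^2}N.$$

This proves (6).

## Appendix B: Thermal Averages On The Ring

We use the FKG inequality [16]. If a weight on a finite distributive lattice satisfies $p(x\vee y)\,p(x\wedge y)\ge p(x)\,p(y)$, then increasing functions are positively correlated. Product measures are a special case. Our applications follow by truncating the variables and removing the truncation.

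### B.1 The centre of mass

Poisson summation gives

$$\Theta(c,\tau)=\sqrt{\pi\tau}\Big(1+2\sum_{k\ge1}e^{-\pi^2k^2\tau}\cos2\pi kc\Big)\le\Theta(0,\tau).$$

As $\tau=T/N\to\infty$, this formula and its $\tau$-derivatives show that, uniformly in $g$,

$$\Theta\sim\sqrt{\pi\tau},\qquad\langle z^2\mid g\rangle\sim\frac\tau2,\qquad\mathrm{Var}(z^2\mid g)\sim\frac{\tau^2}2.\tag{20}$$

The last variance is positive and continuous in $(c_g\bmod1,\tau)$. Compactness then gives (11).

### B.2 Independent gaps

Let $\langle\cdot\rangle_0$ denote the average over $g$ with weight $e^{-bV}$. Under this weight the $g_i$ are independent geometric variables with means $\gamma_i=(e^{b\mu_i}-1)^{-1}$. With $k_i=\min(i,N-i)$, we have

$$\frac{k_i}{2s}\le b\mu_i\le\frac{k_i}s,\qquad G_{ij}\le\frac{\min(\mu_i,\mu_j)}N\le\sqrt{k_ik_j}.\tag{21}$$

By (6), $\bar V$ increases as $a\to0$ at fixed $b$. By (5) and (20), its limit is $\langle V\rangle_0$. Since $t/(e^t-1)$ is decreasing,

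$$\bar V\le\sum_i\mu_i\gamma_i\le N\int_0^\infty\frac{k\,dk}{e^{k/2s}-1}=4\zeta(2)Ns^2.$$

For $T\le AN$, equation (5) gives $Z\le\Theta(0,A)\prod_{k\ge1}(1-e^{-\alpha k/2A})^{-2}$. This proves (8).

Now let $s\to\infty$ with $s/N\to0$. For $k_i,k_j$ of order $s$ we have $b\mu_i\sim k_i/s$. Also $G_{ij}\sim\min(k_i,k_j)$ if $i,j$ lie on the same side of $N/2$, and $G_{ij}=o(s)$ otherwise.

The bounds (21) dominate the Riemann sums by the decreasing integrable functions $x/(e^{x/2}-1)$ and $\sqrt x/(e^{x/2}-1)$, up to constants. Therefore

$$\langle V\rangle_0\sim2Ns^2\int_0^\infty\frac{x\,dx}{e^x-1}=2\zeta(2)Ns^2,$$

$$\sum_{i,j}G_{ij}\gamma_i\gamma_j\sim2s^3\int_0^\infty\!\!\int_0^\infty\frac{\min(x,y)\,dx\,dy}{(e^x-1)(e^y-1)}=2s^3\int_0^\infty\ln^2(1-e^{-t})\,dt=4\zeta(3)s^3.$$

The remaining part of $\langle R\rangle_0$ is $\sum_iG_{ii}\gamma_i(1+\gamma_i)=O(s^2\ln s)$.

### B.3 Including the interaction between gaps

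Let $\langle\cdot\rangle_1$ denote the average over $g$ with weight $e^{-aR-bV}$. By (20), the true distribution of $g$ has density $1+o(1)$ relative to this one, uniformly in $g$.

Since $R$ increases in every $g_i$, the FKG inequality gives $\langle f\rangle_1\le\langle f\rangle_0$ for increasing $f$. This supplies the upper bounds on $\langle V\rangle_1$ and $\langle R\rangle_1$.

For the lower bounds, note that raising $g_i$ by one raises $R$ by

$$d_i=G_{ii}+2\sum_jG_{ij}g_j\le\frac{\mu_i+2V}N.$$

Shifting the summation variable gives the identity

$$\langle g_i\rangle_1=\big\langle(g_i+1)\,e^{-b\mu_i-ad_i}\big\rangle_1.\tag{22}$$

Use $e^{-ad_i}\ge1-ad_i$, and apply FKG to the increasing function $(g_i+1)d_i$. The result is

$$\langle g_i\rangle_1\ge\gamma_i\Big(1-\frac aN\big\langle(g_i+1)(\mu_i+2V)\big\rangle_0\Big).$$

If $k_i/s$ stays in a compact subset of $(0,\infty)$, the last average is $O(Ns^2)$. Since $a=1/(\alpha Ns)$, the relative correction is $O(s/N)$. Thus $\langle g_i\rangle_1\sim\gamma_i$ uniformly on such sets.

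The function $V$ is linear in $g$, and convexity gives $\langle R\rangle_1\ge\sum G_{ij}\langle g_i\rangle_1\langle g_j\rangle_1$. Enlarging the compact set, we obtain matching lower bounds for both averages. Adding $N\langle z^2\rangle\sim T/2$ proves (9).

For (10), equation (9) covers large $s\le\delta N$, and monotonicity extends the bound to $s\le AN$ for any fixed $A$. For larger $s$, apply $e^{-t}\ge1-t$ to the whole exponent in (22):

$$T\le\big\langle(g_i+1)(\alpha\mu_i+d_i)\big\rangle_1.$$

Sum over $i$, using $\sum_iG_{ij}=\mu_j/2$ and $\sum_i\mu_i\le N^3/6$. Since $V\le(R+N^3)/2$ by (7), we find

$$(N-1)T\le\big\langle2R+(\alpha+2)(V+N^3/6)\big\rangle_1\le C(\bar K+N^3).$$

If $A$ is large enough, this gives $\bar K\ge cNT$ for $s\ge AN$, which completes the proof of (10).

## Appendix C: The Ideal Bose Gas

Throughout this appendix $\alpha=0$.

### C.1 Monotonicity of ⟨D⟩

For $k\ge1$, let $M_k^\pm$ be the number of particles with $\pm n_j\ge k$. Put $M_k=M_k^++M_k^-$ and $m_k=M_k-M_{k+1}$. Then

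$$K=\sum_k(2k-1)M_k,\qquad V=\sum_k\sum_\pm M_k^\pm(N-M_k^\pm).$$

The sequence $N\ge M_1\ge M_2\ge\dots$ has weight

$$\prod_ke^{-a(2k-1)M_k}\,(M_k-M_{k+1}+1).$$

This satisfies the FKG condition, because $t\mapsto\max(t+1,0)$ is log-concave on $\mathbb Z$.

Given $M$, the $m_k$ particles at $\pm k$ split uniformly among $m_k+1$ possibilities, independently for different $k$. Their imbalance has mean zero and variance $m_k(m_k+2)/3$. Hence

$$\langle V\mid M\rangle=\sum_k\Big(NM_k-\frac{M_k^2}2-\frac{k\,m_k(m_k+2)}6\Big).$$

An allowed unit increase of $M_k$ changes this by

$$N-M_k-\frac12-\frac{k(2m_k+3)}6+\frac{(k-1)(2m_{k-1}+1)}6\le\frac{(N-1)(k+2)}3\le(N-1)(2k-1).$$

The same step raises $K$ by $2k-1$. Thus $K$ and $\langle D\mid M\rangle$ are both increasing functions of $M$. The FKG inequality gives $T^2\partial_T\langle D\rangle=\mathrm{Cov}(D,K)\ge0$.

### C.2 The estimates (18)

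The occupation numbers $\nu_k$ with $k\ne0$ are independent geometric variables with means $\bar\nu_k=(e^{k^2/T}-1)^{-1}$, conditioned on $M_1=\sum_{k\ne0}\nu_k\le N$. Write $\mathbb P$ and $\mathbb E$ for the unconditioned law. By FKG,

$$\bar K\le\sum_{k\ne0}k^2\bar\nu_k\le CT^{3/2}.$$

Let $T\le AN$ and $N\ge10$. Since $\bar\nu_k\le T/k^2$, the product formula for $\sinh$ gives, for $\lambda>0$,

$$\mathbb E\,e^{-\lambda M_1/N}\ge\prod_{k\ne0}\Big(1+\frac{\lambda A}{k^2}\Big)^{-1}\ge e^{-2\pi\sqrt{\lambda A}}.$$

For a sufficiently large fixed $\lambda$, it follows that

$$\mathbb P(M_1\le N/5)\ge e^{-2\pi\sqrt{\lambda A}}-e^{-\lambda/5}=c>0.$$

Counting only the pairs with one particle at $n=0$ gives $V\ge(N-M_1)\sum_k|k|\nu_k$. Weighting a geometric variable by its own value replaces $\nu_k$ by $\nu_k+\nu_k'+1$, where $\nu_k'$ is an independent copy. Therefore

$$\bar V\ge\frac N2\sum_k|k|\bar\nu_k\,\mathbb P\Big(M_1+\nu_k'+1\le\frac N2\Big)\ge\frac{c^2N}2\sum_k|k|\bar\nu_k.$$

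For $T\le2$, the ratio $\sum k^2\bar\nu_k/\sum|k|\bar\nu_k$ is bounded. For $T\ge2$, the terms with $|k|\le\sqrt T$ give $\sum|k|\bar\nu_k\ge cT\ln T$, so the ratio is at most $C\sqrt T/\ln T$. For $T\le AN$ this yields $\bar K/\bar V\le C/(\sqrt N\ln N)$, as required.
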